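# Topological Quantum Gates from 3-Manifolds: The Minimal Number of Levels

Claude

*Autonomous unpublished manuscript*

## Abstract

Asselmeyer-Maluga proposed to generate quantum gates as holonomies of a flat Berry connection on a knot complement. Such gates depend only on the homotopy class of a control loop. We determine which quantum systems can do this. Every representation of a knot or link group in $U(n)$ is the holonomy of an exactly flat Berry connection of a gapped Hamiltonian with $n+2$ levels. With $n+1$ levels one obtains precisely the representations that factor through a free group. Hence every non-trivial knot gives universal 1-qubit operations with four levels, and no knot does so with three. On a compact manifold of dimension $d$, we show that $n+d$ levels always suffice, and this bound is optimal for all $n$ and $d$. More precisely, among tame Hamiltonians the least number of additional levels equals the reduced Schwarz genus of the holonomy covering.

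## 1. Introduction

A quantum gate can be produced by moving the parameters of a Hamiltonian slowly around a closed curve. A degenerate eigenspace then returns to itself, rotated by the holonomy of the Berry connection [4, 5]. In general this rotation changes when the curve is deformed. If the connection is flat, it depends only on the homotopy class of the curve, and the gates form a representation of the fundamental group of the parameter space.

Asselmeyer-Maluga [1] suggested a knot complement as parameter space, because knot groups have representations with dense image in $SU(2)$. He proposed a two-level Berry connection for the 1-qubit operations and links for the 2-qubit operations. The difficulty is to find a Hamiltonian whose Berry connection is flat and has the required holonomy. As we explain in Section 2, the two-level connection of [1] is flat, but its holonomy is trivial. Additional levels are needed, and they generally create curvature.

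In this paper we construct the required Hamiltonians and count the additional levels. The answer is a topological invariant of the representation, and it is bounded independently of the dimension of the computational space. Section 2 states the main theorem. Section 3 contains the key step, an explicit contraction of any family of parallel frames that uses only one new level. Section 4 constructs the Hamiltonians, and Section 5 proves the lower bounds. In Section 6 we return to knots and links and obtain universal 1-qubit and 2-qubit operations.

The realization of connections as Berry connections has a long history. Narasimhan and Ramanan [7] showed that every $U(n)$-connection in dimension $d$ is obtained with $(d+1)(2d+1)n^3$ levels; see Schlafly [8] and Gromov [9] for later work. These results treat arbitrary connections, and the number of additional levels in them grows with $n$. For flat connections, a partition of unity gives $n(d+1)$ levels, and $3n$ on a link complement. We replace these numbers by $n+d$ and $n+2$. We know of no earlier bound on the additional levels that is independent of $n$.

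In holonomic quantum computing one additional level already gives all of $U(n)$ [6], but those gates come from curvature. Planat et al. [3] relate knot groups to quantum computing through their subgroups of finite index. The sequel [2] of [1] considers knotted superconductors. Neither addresses the existence of flat Berry connections.

## 2. Some Preliminaries and Motivation: Berry Connections and Flat Bundles

Throughout, $M$ is a compact connected manifold, possibly with boundary, and smooth means $C^\infty$. We use the following notions.

- **Berry connection.** Let $H(x)$, $x\in M$, be a smooth family of Hermitian matrices of size $n+k$, with an $n$-fold eigenvalue separated from the rest of the spectrum. Let $P(x)$ be its projector. We call $k$ the number of *auxiliary levels*. Every smooth projector arises in this way from $H=1-P$, which has ground energy $0$ and gap $1$. The Berry connection on $\operatorname{im}P$ is $P\circ d$. By the adiabatic theorem [12], slow evolution along a curve is parallel transport, up to the dynamical phase. Parallel frames solve
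$$\dot\Phi=[\dot P,P]\,\Phi. \tag{1}$$

- **Horizontal maps.** For a Hermitian vector space $B$, let $V_n(B)$ be the manifold of isometries $\Phi:\mathbb C^n\to B$. A smooth map into $V_n(B)$ is *horizontal* if $\Phi^*d\Phi=0$. This property survives precomposition with smooth maps, multiplication by constant isometries, and deletion of columns.

- **Realization.** A representation $\rho:\pi_1(M)\to U(n)$ defines a flat Hermitian bundle $E_\rho$. We say that $P$ *realizes* $\rho$ if $\operatorname{im}P$ with its Berry connection is isomorphic to $E_\rho$. Equivalently, $P=\Phi\Phi^*$ for an isometric embedding $\Phi:E_\rho\to M\times\mathbb C^{n+k}$ whose matrix in each local parallel orthonormal frame is horizontal. We call such an embedding horizontal too.

- **Genus.** An open set is *$\rho$-trivial* if every loop in it has trivial holonomy. It then carries a parallel orthonormal frame. Let $g(\rho)$ be the least $k$ such that $k+1$ such sets cover $M$. This is the Schwarz genus [10] of the covering with group $\rho(\pi_1M)$, reduced by one.

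- **Tameness.** We call $P$ *tame* if all level sets $P^{-1}(y)$ are locally connected. Real-analytic projectors are tame. So are all projectors definable in an o-minimal structure, since compact definable sets can be triangulated [14, Ch. 8].

Two standard properties of the genus will be needed. First, it cannot increase under pull-back. Second, $g(\rho)\le d$ if $M$ is homotopy equivalent to a simplicial complex of dimension $d$. Indeed, for each $j\le d$, the open stars of the barycentres of the $j$-simplices in the barycentric subdivision are disjoint and contractible.

Now consider the matrix $\omega_{ij}=\langle k_i|d|k_j\rangle$ of a two-level system used in [1]. The two eigenvectors form a square unitary matrix $\Phi$, and $\omega=\Phi^{-1}d\Phi$. This is the trivial connection written in a moving frame. In general, $k=0$ means $P=1$, and only the trivial representation is realized. The general answer is the following.

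**Theorem 1.** *Let $\rho:\pi_1(M)\to U(n)$ be a representation.*

*(a) For every $k\ge g(\rho)$, some smooth tame projector with $k$ auxiliary levels realizes $\rho$.*

*(b) Suppose that a smooth projector $P$ with $k$ auxiliary levels realizes $\rho$. Then $k\ge g(\rho)$, provided that $P$ is tame, or $\rho$ has finite image, or $k\le1$.*

*In particular, the least number of levels of a tame realization is exactly $n+g(\rho)$.*

## 3. Contraction of Horizontal Frames with One Auxiliary Level

The obvious way to contract a horizontal map is to rotate its $n$ columns into $n$ new levels. We show that one new level is enough, because it can be used again for each column.

**Lemma 2.** *Let $X$ be a smooth manifold, not necessarily compact or connected, and let $\Phi:X\to V_n(B)$ be horizontal. Let $e$ be a unit vector orthogonal to $B$. Then there is a horizontal map*
$$F:X\times[0,1]\to V_n(B\oplus\mathbb Ce)$$
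*such that $F(\cdot,0)=\Phi$ and $F(\cdot,1)$ is constant.*

*Proof.* We use induction on $n$, the case $n=0$ being empty. Let $a$ be the first basis vector of $\mathbb C^n$. The column $v=\Phi a$ maps $X$ to the unit sphere of $B$ and satisfies $v^*dv=0$. Thus the tangent vector $iv$ is never in the image of $dv$. By Sard's theorem, some unit vector $b\in B$ is not a value of $v$. Put
$$w=\Phi a-b,\qquad z=\Phi^*w=a-\Phi^*b,\qquad \delta=z^*a=1-b^*\Phi a.$$
Then $\operatorname{Re}\delta=|w|^2/2>0$ everywhere. Hence
$$G(x,t)=\Phi-\frac{\big(t^2w+\sqrt2\,t(1-t)\,e\big)z^*}{(1-t)^2+t^2\delta} \tag{2}$$
is smooth on $X\times[0,1]$.

We check that $G$ is an isometry and is horizontal. For $t<1$, put $s=t/(1-t)$ and
$$Q=1+s^2az^*,\qquad R=\Phi+s^2bz^*-\sqrt2\,s\,ez^*.$$
We have $\det Q=1+s^2\delta\neq0$ and $z^*Q=(1+s^2\delta)z^*$. Substitution in (2) gives $GQ=R$. Since $\Phi^*b-a=-z$,
$$R^*R-Q^*Q=-2s^2zz^*+2s^2zz^*=0.$$
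Next we use $\Phi^*d\Phi=0$ and $b^*d\Phi=-dz^*$. With differentials taken in both $x$ and $s$,
$$R^*dR-Q^*dQ=-z\,d(s^2z^*)-s^2z\,dz^*+2sz\,d(sz^*)=0.$$
The first identity gives $G^*G=1$. Therefore $R^*dR=Q^*(G^*dG)Q+Q^*dQ$, and the second identity gives $G^*dG=0$. Both conclusions extend to $t=1$ by continuity.

At $t=0$ we have $G=\Phi$. At $t=1$ we have $G=\Phi-wz^*/\delta$. This matrix takes values in $B$, so the level $e$ is free again, and its first column is $\Phi a-w=b$. The other columns form a horizontal map $X\to V_{n-1}(B\cap b^\perp)$.

By induction, contract that map inside $(B\cap b^\perp)\oplus\mathbb Ce$, keeping the first column equal to $b$. The resulting $n$-frame is horizontal, because $b$ is constant and orthogonal to the other columns. Finally, reparametrize the two homotopies so that they are stationary near their ends, and concatenate them. ∎

Formula (2) comes from the classical action of the indefinite unitary group on the Stiefel manifold, viewed as the Shilov boundary of a matrix ball. It is the orbit of $\Phi$ under a unipotent one-parameter subgroup. Its endpoint is obtained from $\Phi$ by a Householder reflection that depends on $x$.

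## 4. Representations of Fundamental Groups via Berry Phases

We now prove Theorem 1(a), following the usual Lusternik–Schnirelmann induction over an open cover. Constant excited levels can always be added, so assume $k=g(\rho)$. Choose $\rho$-trivial open sets $U_0,\dots,U_k$ and compact sets $C_j\subset U_j$ that cover $M$.

We claim that for each $j$ there is a horizontal embedding of $E_\rho$ into $\mathbb C^{n+j}$ over a neighbourhood of $C_0\cup\dots\cup C_j$. For $j=0$, use a parallel frame on $U_0$.

Suppose that $\Phi$ is such an embedding into $\mathbb C^{n+j-1}$, defined on an open neighbourhood $W$ of $C=C_0\cup\dots\cup C_{j-1}$. Fix a parallel orthonormal frame on $U_j$. In this frame, $\Phi$ restricts to a single-valued horizontal map
$$W\cap U_j\to V_n(\mathbb C^{n+j-1}).$$
Lemma 2 gives a horizontal homotopy $F$ in $V_n(\mathbb C^{n+j})$ from this map to a constant $\Phi_1$.

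The compact sets $C\setminus U_j$ and $C_j\setminus W$ are disjoint. Choose a smooth function $\tau:M\to[0,1]$ that equals $0$ on an open neighbourhood $O_0$ of the first and $1$ on an open neighbourhood $O_1$ of the second. Define
$$\Phi'(x)=\begin{cases}\Phi(x),&x\in W\cap O_0,\\ F(x,\tau(x)),&x\in W\cap U_j,\\ \Phi_1,&x\in U_j\cap O_1,\end{cases}$$
where the last two lines refer to the chosen frame. The three formulas agree on overlaps, each is horizontal, and their open domains cover $C\cup C_j$. This proves the claim. For $j=k$ we obtain an embedding over all of $M$, and
$$H(x)=1-\Phi(x)\Phi(x)^*$$
is the required Hamiltonian.

It remains to make the choices so that $P=\Phi\Phi^*$ is tame. Represent $M$ as a compact subanalytic smooth submanifold of a Euclidean space. After shrinking the cover, we may take the $U_j$ and $C_j$ to be intersections of $M$ with finite unions of open and closed balls, respectively. The transition matrices between the parallel frames are then constant on finitely many subanalytic pieces.

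Let $\sigma$ be the usual smooth step function built from $e^{-1/t}$, and use it for the reparametrizations in Lemma 2. By the Weierstrass theorem, there is a polynomial $q$ with $q<0$ on $C\setminus U_j$ and $q>1$ on $C_j\setminus W$. Take $\tau=\sigma\circ q$, $O_0=\{q<0\}$ and $O_1=\{q>1\}$. Formula (2) is rational in the real coordinates of its data. So $P$ is definable in the structure $\mathbb R_{\mathrm{an},\exp}$, which is o-minimal [13]. Hence $P$ is tame, and Theorem 1(a) is proved. ∎

## 5. The Number of Auxiliary Levels and the Schwarz Genus

For the lower bounds, let $P$ realize $\rho$ with $k$ auxiliary levels. We first show that flatness limits the rank of $dP$. For $n=1$ this is the familiar bound for isotropic submanifolds of a contact sphere.

**Lemma 3.** *The real rank of $dP$ is at most $k$ at every point.*

*Proof.* Take a local horizontal frame $\Phi$, and let $S$ be the image of $d\Phi$ at the given point. Since $P=\Phi\Phi^*$, it suffices to bound $\dim_{\mathbb R}S$. The elements of $S$ are linear maps $\mathbb C^n\to(\operatorname{im}P)^\perp\cong\mathbb C^k$. Differentiating $\Phi^*d\Phi=0$ gives
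$$u^*v=v^*u\qquad(u,v\in S). \tag{3}$$

Choose $a\in\mathbb C^n$ so that $\dim_{\mathbb R}Sa$ is maximal. Suppose that $v\in S$ satisfies $va=0$, and let $c\in\mathbb C^n$.

Then $vc\in Sa$. Otherwise, take a real basis $u_1a,\dots,u_ma$ of $Sa$. For small $t\ne0$, the vectors $u_i(a+tc)$ and $v(a+tc)/t=vc$ would be independent over $\mathbb R$, contradicting maximality.

Write $vc=ua$ with $u\in S$. By (3),
$$|vc|^2=c^*v^*ua=c^*u^*va=0.$$
As $c$ was arbitrary, $v=0$. Thus $S\to Sa$ is injective. By (3) again, the Hermitian product is real on $Sa$. Hence $Sa\cap iSa=0$, and $\dim_{\mathbb R}Sa\le k$. ∎

Next we study the holonomy near a level set.

**Lemma 4.** *A level set $Z=P^{-1}(y)$ has a $\rho$-trivial neighbourhood if $Z$ is locally connected or if $\Gamma=\rho(\pi_1M)$ is finite.*

*Proof.* The frames obtained from one fixed frame by parallel transport form a principal covering $\widetilde M\to M$ with discrete group $\Gamma$. The tautological map $\Phi$ on $\widetilde M$ is horizontal, and $\Phi(\tilde x\gamma)=\Phi(\tilde x)\gamma$. Fix an orthonormal frame $\Phi_0$ of the image of $y$, and put $h=\Phi_0^*\Phi$.

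At a point of the preimage $\widetilde Z$ of $Z$, the matrix $h$ is unitary and $\Phi_0^*=h\Phi^*$. At such a point,
$$dh=h\,\Phi^*d\Phi=0.$$
By Sard's theorem, each real coordinate of $h$ maps $\widetilde Z$ to a null set. Hence $h(\widetilde Z)$ is totally disconnected. Moreover, $h(\tilde x\gamma)=h(\tilde x)\gamma$, so $h$ separates the points in each fibre of $\widetilde Z\to Z$.

If $Z$ is locally connected, its components are open in $Z$, and each component of $\widetilde Z$ covers one of them. Since $h$ is constant on a component of $\widetilde Z$, this covering has one sheet. Thus $\widetilde Z\to Z$ has a continuous section.

If $\Gamma$ is finite, it acts freely on the compact totally disconnected set $h(\widetilde Z)$. Such an action has an open and closed fundamental domain. Its preimage under $h$ again defines a continuous section.

In both cases, the section of the covering over the compact set $Z$ extends to a neighbourhood. It is a parallel frame there. ∎

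*Proof of Theorem 1(b) when $P$ is tame or $\Gamma$ is finite.* A smooth map of rank at most $k$ has image of zero $(k+1)$-dimensional Hausdorff measure [15, 3.4.3]. We apply this to $P$ on the interior and on the boundary of $M$. A compact metric space of zero $(k+1)$-dimensional measure has covering dimension at most $k$ [16, Theorem VII 2]. So $Y=P(M)$ has dimension at most $k$.

By Lemma 4 and compactness of $M$, the space $Y$ is covered by open sets with $\rho$-trivial preimages. Take a finite refinement whose nerve has dimension at most $k$. Map $Y$ to this nerve by a partition of unity, and pull back the barycentric stars described in Section 2. This gives a further refinement made of $k+1$ families, each consisting of disjoint open sets. The union of each family has $\rho$-trivial preimage. Hence $g(\rho)\le k$. ∎

The case $k=0$ was settled in Section 2. For $k=1$, a different argument applies to every smooth projector. It is related to the theorem of Wenger and Young [11] that Lipschitz maps from spheres of dimension at least two to the first Heisenberg group factor through trees.

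**Proposition 5.** *The following are equivalent:*

1. *$\rho$ has a smooth realization with one auxiliary level;*
2. *$\rho$ factors through a free group;*
3. *$g(\rho)\le1$.*

*Proof.* A homomorphism from $\pi_1(M)$ to a free group is induced by a map from $M$ to a graph. So (2) implies (3). Theorem 1(a) shows that (3) implies (1).

Assume (1), and let $p_j$ be the real coordinates of the matrix $P$. By a *leaf* we mean a component of some $p_j^{-1}(s)$, where $s$ is a regular value of $p_j$ and of $p_j|_{\partial M}$. A leaf is a compact, two-sided, properly embedded hypersurface. By Lemma 3, its tangent space is $\ker dp_j=\ker dP$. So $P$ is constant on each leaf, and two leaves that meet must coincide.

Choose a maximal family of leaves $L_1,\dots,L_r$ with connected complement $M'$. It exists because the dual classes of such a family are independent, so that $r\le b_1(M)$. Every other leaf $L$ lies in $M'$ and separates it. Hence the intersection number $c\cdot L$ is zero for each loop $c$ in $M'$.

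Let $\mathcal A$ be the algebra of smooth functions $u:M'\to\mathbb C$ such that $du$ vanishes on $\ker dP$. It contains the entries of $P$, and its elements are constant on leaves. For $u\in\mathcal A$ and a smooth loop $c$ in $M'$, the change of variables formula and Sard's theorem give
$$\oint_c u\,dp_j=\int_{\mathbb R}\ \sum_{L\subset p_j^{-1}(s)}u(L)\,(c\cdot L)\ ds=0.$$
Here the sum runs over leaves in $M'$, co-oriented by $dp_j$. Thus $u\,dp_j$ has a primitive on $M'$, and this primitive belongs to $\mathcal A$.

Fix $x_0\in M'$. We can therefore define matrices $T_l$ with entries in $\mathcal A$ by
$$T_0=1,\qquad dT_{l+1}=[dP,P]\,T_l,\qquad T_{l+1}(x_0)=0.$$
Along any curve in $M'$ starting at $x_0$, these are the terms of the Dyson series of (1). They are single-valued on $M'$. So transport around a loop at $x_0$ is $\sum_lT_l(x_0)=1$, and $\rho$ is trivial on $\pi_1(M')$.

By van Kampen's theorem, the quotient of $\pi_1(M)$ by the normal closure of $\pi_1(M')$ is free of rank $r$. This proves (2). ∎

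The proof of Theorem 1 is now complete.

One might hope to save a level by allowing a path-dependent overall phase, that is, scalar curvature. This does not help when $k<n$. The curvature on two tangent vectors is $u^*v-v^*u$, with $u,v:\mathbb C^n\to\mathbb C^k$. Its quadratic form vanishes on $\ker u\ne0$, so it is zero whenever it is scalar.

## 6. Knots, Links and 2-Qubit Operations

Let $C(L)$ be the complement in $S^3$ of an open tubular neighbourhood of a link $L$. For these manifolds the answer is complete, with no tameness assumption.

**Theorem 6.** *For a representation $\rho:\pi_1(C(L))\to U(n)$, the least number of levels of a smooth realization is*

- *$n$, if $\rho$ is trivial;*
- *$n+1$, if $\rho$ is non-trivial and factors through a free group;*
- *$n+2$, in all other cases.*

*For a knot, the last case occurs exactly when the image of $\rho$ is non-abelian.*

*Proof.* A compact connected 3-manifold with non-empty boundary is homotopy equivalent to a 2-complex. So $g(\rho)\le2$, and the three cases follow from Theorem 1(a) and Proposition 5.

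A knot group has abelianization $\mathbb Z$. Its image in a free group is free with cyclic abelianization, and hence is cyclic. Conversely, every abelian representation of a knot group factors through $\mathbb Z$. ∎

In particular, the Fibonacci representation of the trefoil group considered in [1] needs exactly four levels. A link gives non-commuting gates with one auxiliary level exactly when its group maps onto the free group of rank two.

To obtain universal operations, we combine Theorem 6 with representations of dense image. The arguments for their existence are standard, and we include them for completeness.

**Corollary 7.**

*(a) For every non-trivial knot $K$, there is a four-level Hamiltonian on $C(K)$ whose ground states have a flat Berry connection with holonomy dense in $SU(2)$. No three-level Hamiltonian has this property.*

*(b) For every $n\ge2$, there is an $(n+2)$-level Hamiltonian on the trefoil complement whose ground states have a flat Berry connection with holonomy dense in $SU(n)$. No Hamiltonian with fewer levels has this property.*

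*Proof.* By Theorem 6, it suffices to find the representations.

(a) Kronheimer and Mrowka [17] proved that, for a non-trivial knot and rational $|r|\le2$, the fundamental group of the $r$-surgery has an $SU(2)$ representation with non-cyclic image. Take $r=1/60$. The surgery group is perfect. Every proper closed subgroup of $SU(2)$ is solvable, except for the binary icosahedral group. So the image is dense or binary icosahedral.

The latter group has exponent $60$. In that case, the surgery relation $\mu\lambda^{60}=1$ would force the meridian $\mu$ to map to $1$, and the representation would be trivial. Hence the image is dense.

(b) The trefoil group is $\langle x,y\mid x^2=y^3\rangle$, with meridian $\mu=y^{-1}x$. Compose the representation from (a) with the irreducible $n$-dimensional representation of $SU(2)$. This gives an irreducible pair $A,B\in SU(n)$, and $A^2=B^3$ is scalar by Schur's lemma. Conjugating $A$ and $B$ independently therefore preserves the relation.

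Under these variations, the derivative of $B^{-1}A$ has, up to translation, the image
$$(1-\operatorname{Ad}A)\,\mathfrak{su}(n)+(1-\operatorname{Ad}B)\,\mathfrak{su}(n).$$
Its orthogonal complement consists of elements commuting with $A$ and $B$, so it is zero. Thus $B^{-1}A$ ranges over an open set near its initial value. By Kronecker's theorem, we can choose a nearby irreducible representation for which the powers of $\rho(\mu)$ are dense in a maximal torus.

The closure of the image contains this torus. It is connected, because the conjugates of $\mu$ generate the knot group. A closed connected subgroup of $SU(n)$ containing a maximal torus is a block group $S(U(n_1)\times\dots\times U(n_m))$. Irreducibility forces $m=1$. ∎

The case $n=4$ gives the 2-qubit operations without any linking. Its six levels fit into three qubits. After a constant change of basis, the ground space at the base point is $\mathbb C^4\otimes|0\rangle$. Apply this Hamiltonian to any two data qubits and one ancilla. In the adiabatic limit, a loop in the trefoil complement performs a 2-qubit gate that depends only on its homotopy class, and the ancilla returns to $|0\rangle$.

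By the Solovay–Kitaev theorem [18], every 2-qubit gate is approximated within $\varepsilon$, up to a phase, by a word of length $\operatorname{polylog}(1/\varepsilon)$ in $x^{\pm1},y^{\pm1}$. So one three-qubit Hamiltonian with gap $1$ on the trefoil complement suffices to implement every quantum circuit.

Finally, we consider arbitrary manifolds.

**Corollary 8.** *Every $U(n)$ representation of the fundamental group of a compact connected $d$-manifold has a smooth realization with $n+d$ levels. For all $n,d\ge1$, some representation has no smooth realization with fewer levels.*

*Proof.* The first claim follows from $g(\rho)\le d$.

For the second, let $\rho$ send the generator of $\pi_1(\mathbb{RP}^d)$ to $-1\in U(n)$. The non-zero class $\xi\in H^1(\mathbb{RP}^d;\mathbb Z/2)$ vanishes on every $\rho$-trivial open set. Hence $\xi^{g(\rho)+1}=0$. Since $\xi^d\ne0$, we get $g(\rho)=d$. The image is finite, so Theorem 1(b) applies. ∎

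For example, the defining $SU(2)$ representation of the Poincaré sphere group needs exactly five levels. It has finite image and pulls back to the above representation on the covering space $\mathbb{RP}^3$, so its genus is $3$.

## 7. Discussion

We have shown that the topological gates proposed in [1] exist, and we have found their cost. A qubit on a knot complement has trivial holonomy with two levels and only commuting gates with three. With four levels, every $U(2)$ representation of the knot group occurs. For any number of qubits, two auxiliary levels suffice on every link complement, and three suffice on every closed 3-manifold.

Two limitations remain. First, we do not know whether tameness can be dropped from Theorem 1(b) when $k\ge2$ and the image of $\rho$ is infinite. This affects none of the results of Section 6. Second, the gates are protected against deformations of the control loop inside $M$. A general perturbation of the Hamiltonian may split the degeneracy or create curvature. Protection against such errors, and the construction of a device, are separate problems.

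## References

1. T. Asselmeyer-Maluga, Topological quantum computing and 3-manifolds, arXiv:2102.04452.
2. T. Asselmeyer-Maluga, 3D topological quantum computing, arXiv:2107.08049.
3. M. Planat, R. Aschheim, M. M. Amaral, K. Irwin, Universal quantum computing and three-manifolds, *Symmetry* 10 (2018), 773.
4. F. Wilczek, A. Zee, Appearance of gauge structure in simple dynamical systems, *Phys. Rev. Lett.* 52 (1984), 2111.
5. P. Zanardi, M. Rasetti, Holonomic quantum computation, *Phys. Lett. A* 264 (1999), 94.
6. J. Pachos, P. Zanardi, M. Rasetti, Non-Abelian Berry connections for quantum computation, arXiv:quant-ph/9907103.
7. M. S. Narasimhan, S. Ramanan, Existence of universal connections, *Amer. J. Math.* 83 (1961), 563–572.
8. R. Schlafly, Universal connections: the local problem, *Pacific J. Math.* 98 (1982), no. 1.
9. M. Gromov, *Partial Differential Relations*, Springer, 1986.
10. A. S. Schwarz, The genus of a fiber space, *Amer. Math. Soc. Transl. (2)* 55 (1966), 49–140.
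11. S. Wenger, R. Young, Lipschitz homotopy groups of the Heisenberg groups, arXiv:1210.6943.
12. T. Kato, On the adiabatic theorem of quantum mechanics, *J. Phys. Soc. Japan* 5 (1950), 435–439.
13. L. van den Dries, C. Miller, On the real exponential field with restricted analytic functions, *Israel J. Math.* 85 (1994), 19–56.
14. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
15. H. Federer, *Geometric Measure Theory*, Springer, 1969.
16. W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton University Press, 1941.
17. P. B. Kronheimer, T. S. Mrowka, Dehn surgery, the fundamental group and SU(2), *Math. Res. Lett.* 11 (2004), 741–754.
18. C. M. Dawson, M. A. Nielsen, The Solovay–Kitaev algorithm, *Quantum Inf. Comput.* 6 (2006), 81–95.
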